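# A Complete Linear Stability Criterion for the Einstein Static Universe with Zero-Point Length and Topological Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find necessary and sufficient conditions for the Einstein static Universe (ESU) to be linearly stable against all scalar, vector and tensor perturbations. The Friedmann equation may come from any increasing horizon entropy, which covers general relativity and zero-point length cosmology to all orders in $l_0$. The matter is any finite mixture of fluids and elastic defect networks. We show that the Friedmann equation fixes the linearized field equations, provided these are gauge covariant, conserved, of second order and involve the metric alone. The ESU is then stable exactly when no squared wave speed is negative and the homogeneous and dipole modes oscillate. Perfect fluids alone never meet this criterion. In zero-point length cosmology it requires domain walls, a negative vacuum energy and a radius above $\sqrt2\,l_0$, and we give the exact stable region. When the fluid is a rolling scalar field, a potential giving a graceful exit to de Sitter inflation exists if and only if the wall parameter satisfies $Cl_0<2[(\sqrt5-1)/2]^{5/2}$.

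## I. Introduction

In general relativity (GR), an expanding Universe filled with ordinary matter begins in a singularity. The emergent scenario of Ellis et al. [1, 2] replaces this beginning by an Einstein static Universe (ESU), which lasts for an infinite time and then gives way to inflation. The static phase must withstand every small disturbance, and it must nevertheless end.

The first requirement is hard to meet. Gibbons [3] and Barrow et al. [4] showed that the inhomogeneous modes of a single fluid in GR are stable for $c_s^2>1/5$, but the homogeneous mode still grows. Noh et al. [5] stressed that the two lowest harmonics need a stabilizing mechanism. Seahra and Böhmer [6] found that generic $f(R)$ theories cannot stabilize the homogeneous and inhomogeneous modes together. Li, Wu and Yu [7] achieved this for scalar modes in four-dimensional Gauss–Bonnet gravity, and left vector and tensor modes open.

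Graham et al. [8, 9] observed that a solid, such as a network of domain walls, can support a stable static Universe when the cosmological constant is negative. The analysis in [9] assigns a positive sound speed to one adiabatic mode and leaves shear and isocurvature modes aside. It finds an unstable dipole when several sources are present, and removes it by passing to a quotient of the sphere. Mithani and Vilenkin [10] noted that this model would give a classical emergent scenario if a trigger for inflation were added. Horn [11] constructed an exit by tunneling.

Our starting point is the work of Bhuyan and Gohain [12], who combined zero-point length cosmology with topological defects. They kept the first correction in $l_0^2$, fixed the static radius, and took one defect species at a time. For inhomogeneous modes they used the single-fluid equations of GR. They reported stable regions for each kind of perturbation separately. Their exit is produced by switching the equation of state (EoS), and they left the cause of the switch as an open question.

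Here we obtain one criterion that covers every mode, for any radius, any increasing entropy law and any number of components. The main step is the identity (20), which writes the energy of each higher multipole as a positive combination of a short-wavelength term, a dipole term and a homogeneous term. The criterion corrects the stable regions of [12] and answers the question left in [7]. It also shows that the dipole instability of [9] can be avoided on the sphere itself. We then give a dynamical exit, with a sharp condition for its existence. Beyond GR, the inhomogeneous results rest on three assumptions stated in Section III.

Section II reviews the framework. Section III finds the static solutions and their linearized equations. Sections IV, V and VI treat homogeneous, inhomogeneous scalar, and vector and tensor perturbations. Section VII gives the stability regions and the graceful exit, and Section VIII concludes.

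## II. Brief Review of Zero-Point Length Cosmology and Defect Networks

We set $G=c=1$ and write $X=H^2+k/a^2$. For a horizon entropy $S(A)$, the first law at the apparent horizon gives [15, 16]

$$F(X)=\frac{8\pi}{3}\rho_{tot}+\frac{\Lambda}{3},\qquad F'(X)=4\,\frac{dS}{dA}\Big|_{A=4\pi/X}. \tag{1}$$

We allow any smooth $F$ with $F'>0$ at the static solution. GR has $F=X$.

A zero-point length changes the Newtonian potential to $-M/\sqrt{r^2+l_0^2}$ [13]. From the associated entropy [14], Luciano and Sheykhi [15, Eqs. (18), (20)] obtained

$$F(X)=\frac{2}{l_0^2}(1-y),\qquad y=(1+l_0^2X)^{-1/2},\qquad F'=y^3. \tag{2}$$

We call this the full theory. The truncated theory of [12] has $F=X-\alpha X^2$, with $\alpha=3l_0^2/4$. Differentiating (1) and using energy conservation gives the second Friedmann equation,

$$F'(X)\left(\dot H-\frac{k}{a^2}\right)=-4\pi(\rho_{tot}+p_{tot}). \tag{3}$$

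The matter consists of $N$ isotropic elastic media, labelled by $I$, which interact only through gravity. Media that are locked together count as one. Each has $\rho_I+p_I>0$ and a shear modulus $\mu_I\ge0$, which vanishes for a perfect fluid. Define

$$\omega_I=\frac{dp_I}{d\rho_I},\qquad v_I=\frac{\mu_I}{\rho_I+p_I},\qquad c_I^2=\omega_I+\frac43v_I . \tag{4}$$

Then $v_I$ and $c_I^2$ are the squared speeds of transverse and longitudinal waves [17, 18].

A frozen network of $n$-dimensional defects has $\omega_I=-n/3$ and $8\pi\rho_I/3=C/a^{3-n}$. Monopoles, strings and walls correspond to $n=0,1,2$. Bucher and Spergel [17] pointed out that string and wall networks behave as solids. For isotropic Nambu–Goto lattices with even junctions, Battye et al. [18] found $\mu/\rho=4/15$. This gives $(v,c^2)=(2/5,1/5)$ for strings and $(4/5,2/5)$ for walls.

## III. Einstein Static Universe and Its Linearized Equations

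### A. Existence

A static solution of radius $a_s$ must satisfy both (1) and (3):

$$4\pi(\rho_{tot}+p_{tot})=XF',\qquad \Lambda=3F-8\pi\rho_{tot},\qquad X=\frac{k}{a_s^2}. \tag{5}$$

The first equation forces $k=1$. Both zero-point length theories have $F'>0$ wherever they are defined with $X\le0$, so neither has a flat or open ESU.

We introduce the enthalpy fractions, the average they define, and one gravitational parameter:

$$f_I=\frac{\rho_I+p_I}{\rho_{tot}+p_{tot}},\qquad \langle z\rangle=\sum_If_Iz_I,\qquad \tau=1-\frac{2XF''}{F'} . \tag{6}$$

In GR $\tau=1$. With a zero-point length,

$$\tau=1+\frac{3l_0^2}{a_s^2+l_0^2}\quad\text{(full)},\qquad \tau=\frac{a_s^2+2\alpha}{a_s^2-2\alpha}\quad\text{(truncated)}. \tag{7}$$

In the truncated theory (5) requires $a_s^2>2\alpha$, so $\tau>1$ in both cases.

For the perturbations we measure time and distance in units of $a_s$. Setting $a=a_s(1+x)$ in (1) and (3) gives, to first order,

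$$\frac{\delta\rho_{tot}}{\rho_{tot}+p_{tot}}=-3x,\qquad \frac{\delta p_{tot}}{\rho_{tot}+p_{tot}}=\tau x-\ddot x . \tag{8}$$

### B. The gravitational sector

The linearized Einstein equations contradict (8) unless $\tau=1$, so they must be modified. Write the equation for a metric perturbation $h_{\mu\nu}$ as $L[h]^\mu{}_\nu=2\,\delta T^\mu{}_\nu/(\rho_{tot}+p_{tot})$. We assume:

* **(A1)** $L$ is a linear differential operator of order at most two, acting on $h_{\mu\nu}$ alone. It is invariant under time translations and all isometries of $S^3$.
* **(A2)** The equation is gauge covariant, and the $\delta T$ that it defines obeys the linearized conservation law for every $h_{\mu\nu}$.
* **(A3)** For homogeneous and isotropic perturbations it reduces to (8).

These hold automatically in GR. We show that they determine $L$, by a linear analogue of Lovelock's argument [20].

Let $\gamma_{ij}$ and $\nabla_i$ be the metric and connection of the unit sphere. Let $\mathcal G^i{}_j$ be the perturbation of the Einstein tensor of the spatial slices, extended by zero to components with a time index. The background value of that Einstein tensor is $-\delta^i_j$, and the slices have no extrinsic curvature. Hence $\mathcal G$ is gauge invariant. It is divergence free by the three-dimensional Bianchi identity.

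On the background, $2T^\mu{}_\nu/(\rho_{tot}+p_{tot})-G^\mu{}_\nu$ is a constant multiple of $\delta^\mu_\nu$. So $\delta G$ satisfies (A1) and (A2), and $D=L-\delta G$ is gauge invariant and divergence free. In synchronous gauge we can write

$$D=D_0[h]+D_1[\dot h]+D_2[\ddot h],$$

where $D_m$ is an invariant spatial operator of order at most $2-m$. The perturbations $h_{ij}=\nabla_{(i}\zeta_{j)}+t\nabla_i\nabla_j\beta$, with $\zeta$ and $\beta$ independent of time, are pure gauge. Therefore $D_0[\nabla_{(i}\zeta_{j)}]=0$ and $D_1[\nabla_i\nabla_j\beta]=0$.

By isotropy, the $00$ and $ij$ components of $D_1$ are algebraic. They annihilate every Hessian, so they vanish. The $0i$ component is a combination of $\nabla^j\dot h_{ij}$ and $\nabla_i\dot h^j{}_j$. On a Hessian these give $\nabla_i(\nabla^2+2)\beta$ and $\nabla_i\nabla^2\beta$, which are independent. Thus $D_1=0$.

Normal coordinates show that, up to gauge, $h_{ij}$ and its first two spatial derivatives at a point are fixed by the perturbed spatial curvature. In three dimensions that curvature is equivalent to $\mathcal G_{ij}$. Hence $D_0$ is algebraic in $\mathcal G_{ij}$. Isotropy now gives $D_{0i}=0$ and

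$$D_{00}=b_1\mathcal G^k{}_k+b_2\ddot h^k{}_k,\qquad D_{ij}=b\,\mathcal G_{ij}+b_3\gamma_{ij}\mathcal G^k{}_k+b_4\ddot h_{ij}+b_5\gamma_{ij}\ddot h^k{}_k .$$

Conservation requires $\partial_tD_{00}=0$ and $\nabla^jD_{ij}=0$ for all $h_{ij}$. This forces $b_1=\dots=b_5=0$.

A homogeneous perturbation has $\delta G^i{}_j=2(x-\ddot x)\delta^i_j$ and $\mathcal G^i{}_j=2x\delta^i_j$, so (A3) gives $b=\tau-1$. The unique equation satisfying (A1)–(A3) is therefore

$$\delta G^\mu{}_\nu+(\tau-1)\,\mathcal G^\mu{}_\nu=\frac{2\,\delta T^\mu{}_\nu}{\rho_{tot}+p_{tot}} . \tag{9}$$

The new term is variational. It arises from adding $(\tau-1)\int dt\,d^3x\sqrt{{}^{(3)}g}\,({}^{(3)}R-2)$ to $\int d^4x\sqrt{-g}\,R$.

### C. The matter sector

Let $\xi_I^i$ be the displacement of medium $I$. Its strain is $u_{I\,ij}=\nabla_{(i}\xi_{I\,j)}+\frac12h_{ij}$, with trace $\theta_I$ and trace-free part $\sigma_{I\,ij}$. Linear relativistic elasticity [17, 19] gives

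$$\frac{\delta T_I{}^0{}_0}{\rho_I+p_I}=\theta_I,\qquad \frac{\delta T_I{}^0{}_i}{\rho_I+p_I}=\dot\xi_{I\,i}+h_{0i},\qquad \frac{\delta T_I{}^i{}_j}{\rho_I+p_I}=-\omega_I\theta_I\delta^i_j-2v_I\sigma_I{}^i{}_j . \tag{10}$$

With $h_{00}=-2\Phi$, momentum conservation reads

$$\ddot\xi_{I\,i}+\dot h_{0i}+\nabla_i\Phi=\omega_I\nabla_i\theta_I+2v_I\nabla^j\sigma_{I\,ij}. \tag{11}$$

Changing the amount of matter or the unstrained state adds a time-independent term to $u_I$. This only displaces the equilibria of the oscillators found below, and we omit it.

The quantities $\theta_I$, $\delta T_I{}^i{}_j$, $\dot\xi_I-\dot\xi_J$ and $\mathcal G^i{}_j$ are gauge invariant. We call the ESU *linearly stable* if they stay bounded for all time in every solution built on a single harmonic. Harmonics are labelled by $\ell$, and $q=\ell(\ell+2)$.

## IV. Stability under Homogeneous Linear Perturbation

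For $\ell=0$ we have $\theta_I=3x$, and (8) becomes

$$\ddot x+\Omega_0^2x=0,\qquad \Omega_0^2=-\tau-3\langle\omega\rangle . \tag{12}$$

This mode is stable exactly when $\Omega_0^2>0$.

Suppose that $p_I=\omega_I\rho_I$ with constants $\omega_I>-1$, and that $F>0$. Put $\eta=XF'/F$. By (5),

$$\Lambda=3F-2XF'\big\langle(1+\omega)^{-1}\big\rangle .$$

If $\Lambda\ge0$, the inequality between arithmetic and harmonic means gives $1+\langle\omega\rangle\ge2\eta/3$. Consequently

$$\Omega_0^2\le3-\tau-2\eta=\frac{2X\eta'}{\eta}. \tag{13}$$

The full theory has $\eta=y(1+y)/2$, and the truncated theory has $\eta=(1-2\alpha X)/(1-\alpha X)$. In both, $F>0$ and $\eta'<0$. Thus **for $\Lambda\ge0$, every ESU of zero-point length cosmology with such matter is a saddle.** This conclusion uses only the Friedmann equations.

It disagrees with the centres reported for $\Lambda=0$ in [12]. There the fluid density is held fixed in the Jacobian, and (1) is not imposed at the static point. The defect term in the second Friedmann equation is also written as $C/(2a^{1-n})$, whereas (3) gives $(3-n)C/(2a^{3-n})$.

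## V. Stability under Inhomogeneous Density Perturbation

Take $h_{0i}=0$, $h_{ij}=-2\Psi\gamma_{ij}$ and $\xi_{I\,i}=\nabla_i\chi_I$. All scalars are proportional to a harmonic $Y$ with $\nabla^2Y=-qY$ and $\ell\ge1$. Then $\theta_I=-q\chi_I-3\Psi$, and

$$\begin{aligned}
\delta G^0{}_0&=2(q-3)\Psi, & \delta G^i{}_j&=(2\ddot\Psi-q\Phi)\delta^i_j-\nabla^i\nabla_j\Phi+\mathcal G^i{}_j,\\
\delta G^0{}_i&=-2\nabla_i\dot\Psi, & \mathcal G^i{}_j&=\nabla^i\nabla_j\Psi+(q-2)\Psi\delta^i_j .
\end{aligned} \tag{14}$$

The $00$ component and the trace-free $ij$ component of (9) give

$$\Psi=-\langle\chi\rangle\quad(\ell\ge1),\qquad \Phi=\tau\Psi+4\langle v\chi\rangle\quad(\ell\ge2). \tag{15}$$

Equation (11) becomes

$$\ddot\chi_I+\Phi=\omega_I\theta_I-\tfrac43(q-3)v_I\chi_I . \tag{16}$$

The remaining field equations follow from these. The $0i$ equation is the time derivative of the first relation in (15). The trace equation,

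$$\ddot\Psi-\tfrac q3\Phi+\tfrac\tau3(q-3)\Psi=-\langle\omega\theta\rangle,$$

is the average of (16) combined with (15).

### A. The dipole ($\ell=1$)

Here $\nabla_i\nabla_jY=-\gamma_{ij}Y$, so a spatial gauge transformation sets $\Psi=0$. A shift of the time coordinate then restores $h_{0i}=0$ and otherwise changes only $\Phi$. We obtain $\langle\chi\rangle=0$ and $\theta_I=-3\chi_I$. Averaging (16) gives $\Phi=-3\langle\omega\chi\rangle$, so

$$\ddot\chi_I+3\big(\omega_I\chi_I-\langle\omega\chi\rangle\big)=0 . \tag{17}$$

These are $N-1$ modes of relative motion. They feel neither the rigidity nor the entropy law.

On the hyperplane $\langle\chi\rangle=0$, the operator in (17) is symmetric for the inner product $\langle\chi\chi'\rangle$. The dipole is therefore stable exactly when

$$\Omega_1^2\equiv\min_{\langle z\rangle=0,\ z\ne0}\frac{3\langle\omega z^2\rangle}{\langle z^2\rangle}>0 . \tag{18}$$

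For $N=1$ there is no physical dipole, and we set $\Omega_1^2=+\infty$. For $N=2$ we have $\Omega_1^2=3(f_1\omega_2+f_2\omega_1)$.

### B. Higher multipoles ($\ell\ge2$)

Let $P$ be the projector $(P\chi)_I=\langle\chi\rangle$, and let $M=q-3P$. The matrix $M$ is positive definite because $q\ge8$, and (15) gives $\theta=-M\chi$. Insert (15) in (16) and apply $M$. The terms in $\langle v\chi\rangle$ cancel, leaving

$$M\ddot\chi+K\chi=0,\qquad K=M\omega M+\tfrac43q(q-3)\,v-\tau(q-3)P . \tag{19}$$

Here $\omega$ and $v$ act diagonally. Both $M$ and $K$ are symmetric for the same inner product as before. The multipole is thus stable exactly when $K$ is positive definite.

This is an infinite family of matrix conditions, but it reduces to finitely many. Write $m=\langle\chi\rangle$ and $z=\chi-m$. Expanding both sides verifies that

$$(q\chi_I-3m)^2=q(q-3)\chi_I^2+3q\,z_I^2-3(q-3)m^2 .$$

Multiply by $\omega_I$, average, and add the other two terms of $K$. Using (4) and (12), we find

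$$\boxed{\ \langle\chi K\chi\rangle=q(q-3)\langle c^2\chi^2\rangle+3q\langle\omega z^2\rangle+(q-3)\,\Omega_0^2\,m^2\ } \tag{20}$$

If some $c_I^2<0$, the first term makes $K$ fail to be positive at large $q$. Suppose instead that all $c_I^2\ge0$. We have

$$\langle\chi M\chi\rangle=q\langle z^2\rangle+(q-3)m^2\le q\langle\chi^2\rangle .$$

Together with (18) and (20), this bounds every eigenfrequency of (19):

$$\Omega^2\ge\min(\Omega_0^2,\Omega_1^2)+(q-3)\min_Ic_I^2 . \tag{21}$$

Hence **the whole scalar sector is stable if and only if $\Omega_0^2>0$, $\Omega_1^2>0$ and all $c_I^2\ge0$.**

As a check, a single medium has

$$\Omega^2=qc^2-3\omega-\tau . \tag{22}$$

For a fluid in GR, $q=8$ gives the known bound $\omega>1/5$ [3, 4].

## VI. Stability under Vector and Tensor Perturbations

### A. Vector perturbations

Transverse vector harmonics obey $\nabla^2V_i=-(q-1)V_i$, with $\ell\ge1$. Choose $h_{ij}=0$, $h_{0i}=BV_i$ and $\xi_{I\,i}=\xi_IV_i$. Then $\mathcal G=0$ and $\delta G^0{}_i=-\frac12(q-3)BV_i$. Equations (9) and (11) give

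$$B=-\frac{4\langle\dot\xi\rangle}{q+1},\qquad \ddot\xi_I+\dot B=-(q-3)v_I\xi_I . \tag{23}$$

For $\ell\ge2$ these imply the $ij$ equation, $\dot B=4\langle v\xi\rangle$. They also conserve

$$\langle\dot\xi^2\rangle-\frac{4}{q+1}\langle\dot\xi\rangle^2+(q-3)\langle v\xi^2\rangle .$$

Since $4/(q+1)\le4/9$, this quantity bounds all velocities and shear stresses.

For $\ell=1$, $V_i$ is a Killing vector. There is no strain, and the relative velocities are constant. Vector modes therefore impose no condition.

### B. Tensor perturbations

Transverse trace-free harmonics obey $\nabla^2h_{ij}=-(q-2)h_{ij}$, with $\ell\ge2$. For them

$$\mathcal G_{ij}=\tfrac12(2-\nabla^2)h_{ij}=\tfrac q2h_{ij},\qquad \delta G^i{}_j=\tfrac12\ddot h^i{}_j+\mathcal G^i{}_j,\qquad \sigma_{I\,ij}=\tfrac12h_{ij}.$$

Equation (9) becomes

$$\ddot h_{ij}+\big(\tau q+4\langle v\rangle\big)h_{ij}=0 . \tag{24}$$

Thus $\tau$ is the squared speed of gravitational waves. All tensor modes are stable exactly when $\tau\ge0$ and $\tau+\langle v\rangle>0$.

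## VII. Stability Regions and Graceful Exit Mechanism

### A. The general criterion

The conditions found above simplify when they are combined. If $\tau\ge0$ and $\Omega_0^2>0$, then $\langle\omega\rangle<0$. If also $c_I^2\ge0$ for all $I$, then $\langle v\rangle>0$, and the second tensor condition is automatic.

Next, $\langle\omega\rangle<0$ means that the quadratic form $\langle\omega z^2\rangle$ has a negative direction. It can then be positive on a hyperplane only if its signature is $(N-1,1)$. With that signature, the hyperplane $\langle z\rangle=0$ is the orthogonal complement, for this form, of the vector $z_I=1/\omega_I$. The form is positive on the hyperplane exactly when it is negative on that vector, that is, when $\langle1/\omega\rangle<0$. This proves our main result.

**Stability criterion.** *Under (A1)–(A3), and in particular in GR, the ESU is linearly stable if and only if*

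$$\begin{aligned}
&\text{(i)}\quad \tau\ge0\ \text{ and }\ c_I^2\ge0\ \text{ for all } I;\\
&\text{(ii)}\quad \langle\omega\rangle<-\tau/3;\\
&\text{(iii)}\quad \text{exactly one }\omega_I\text{ is negative, the rest are positive, and }\langle1/\omega\rangle<0 .
\end{aligned} \tag{25}$$

**Perfect fluids alone.** Here $c_I^2=\omega_I$, so (i) contradicts (ii). No entropy law gives a stable ESU. If the sound speeds are real and the entropy correction makes the homogeneous mode oscillate, then $\tau<0$ and gravitational waves grow.

The closed solutions of [7] are an example. They arise in the Gauss–Bonnet model of Glavan and Lin [21], with $F=X+\tilde\alpha X^2$, $\Lambda=0$ and $\tilde\alpha X=(1+3\omega)/(1-3\omega)$. Equations (6) and (22) give

$$\tau=-\frac{1+9\omega}{3(1+\omega)},\qquad \Omega^2=\frac{1+3q\omega(1+\omega)-9\omega^2}{3(1+\omega)} .$$

The second formula reproduces Eq. (3.22) of [7], which was derived from the $D$-dimensional field equations. This is an independent check of (9). The first formula and (24) show that every tensor mode grows throughout the range $0\le\omega<1/3$ found there to be scalar-stable.

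**Two or more defect networks.** Every network has $\omega_I\le0$, so two independently moving networks violate (iii), however rigid they are. For the strings and walls of [9], $\Omega_1^2=-1-f_{\rm strings}$.

### B. Zero-point length cosmology

We now take the matter of [12]: a fluid with $p=\omega\rho$, and one defect network with enthalpy fraction $f$. Condition (iii) requires $\omega>0$.

**Perfect fluid + monopoles or cosmic strings.** Here $\langle\omega\rangle>-1/3$, while $\tau>1$ by (7). Condition (ii) fails for every $\Lambda$.

**Perfect fluid + domain walls.** In this case

$$\Omega_0^2=(2+3\omega)f-3\omega-\tau,\qquad \Omega_1^2=(2+3\omega)f-2 .$$

The ESU is linearly stable if and only if

$$\omega>0,\qquad v_{\rm walls}\ge\frac12,\qquad \frac{\max(2,\ \tau+3\omega)}{2+3\omega}<f<1 . \tag{26}$$

Nambu–Goto walls, with $v=4/5$, are rigid enough. The interval for $f$ is nonempty exactly when $\tau<2$. This means $a_s>\sqrt2\,l_0$ in the full theory and $a_s^2>6\alpha$ in the truncated one.

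Every point of (26) is realized, because (5) determines the densities and $\Lambda$ from $(a_s,f,\omega)$. By Section IV, $\Lambda$ is negative. For example, radiation and walls with $a_s=3l_0$ and $f=9/10$ give $\tau=13/10$, $\Omega_0^2=2/5$ and $\Omega_1^2=7/10$ in the full theory.

### C. Graceful exit

We restore ordinary time units and use the full theory. As in [1, 23], let the fluid be a canonical scalar field rolling on a plateau, with $V=V_-$ for $\phi\le0$. It acts as an $\omega=1$ fluid, and $8\pi V_-$ supplies $\Lambda$. We take an ESU satisfying (26), with $\dot\phi>0$ and $\phi(0)=0$.

We ask whether $V$ has a smooth continuation to $\phi>0$ for which the solution exists for all time and $H\to H_\infty>0$. With $E=\frac{8\pi}{3}(\frac12\dot\phi^2+V)$, the equations are

$$F(X)=\frac Ca+E,\qquad F'(X)\left(\dot H-\frac1{a^2}\right)=-\frac{C}{2a}-4\pi\dot\phi^2,\qquad \dot E=-8\pi H\dot\phi^2 . \tag{27}$$

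Whenever $H=0$, we have $E=U(a)$, where

$$U(a)=\frac{\Gamma(a)-C}{a},\qquad \Gamma(a)=aF(a^{-2}).$$

With $y=a/\sqrt{a^2+l_0^2}$, differentiation gives $\Gamma'=2l_0^{-2}(1-y)(1-y-y^2)$. So $\Gamma$ rises to a single maximum and then decreases. The maximum lies at $y_*=(\sqrt5-1)/2$, that is, at $a_*=l_0\sqrt{y_*}<a_s$, and its value is $2y_*^{5/2}/l_0$.

*Necessity.* Suppose that $H\to H_\infty>0$, and let $a_1$ be the radius at the last zero of $H$. After that time $E$ does not increase, and it tends to $F(H_\infty^2)>0$. Hence $\Gamma(a_1)>C$, which requires

$$C\,l_0<2\left(\frac{\sqrt5-1}{2}\right)^{5/2}\approx0.6006 . \tag{28}$$

At the ESU, (26) gives $f>4/5$ and $\eta>y^2>2/3$. Since $C=2fF'/a_s$, it follows that $C/\Gamma(a_s)=2f\eta>1$. Therefore $a_1<a_s$, and every such exit includes a period of contraction.

*Sufficiency.* Assume (28), and choose $a_b\in(a_*,a_s)$ with $E_b\equiv U(a_b)>0$. Because $\Gamma$ decreases beyond $a_*$, we have $U'(a_b)<0$ and $U(a)<E_ba_b/a$ for $a>a_b$. Define $H_1>0$ by

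$$F(H_1^2+a_s^{-2})=E_b+C/a_s .$$

This is possible because the right side lies strictly between $F(a_s^{-2})$ and $F(a_b^{-2})$.

Following Ellis and Madsen [24], we construct the solution first and read off the potential. Let

$$Q(a,H)=\left(\frac a{a_s}\right)^6\int_0^HF'(s^2+a^{-2})\,ds .$$

Since $\partial_HQ>0$, we may use $(a,Q)$ as coordinates. Prescribe $4\pi\dot\phi^2=\nu(t)(a_s/a)^6$, with $\nu$ smooth and positive. We take $\nu$ equal to its static value for $t\le0$ and equal to $\epsilon$ for $t\ge\epsilon$, with

$$\int_0^\epsilon\nu\,dt=-Q(a_s,-H_1)>0 .$$

The second equation in (27) becomes $\dot Q=Z(a,H)-\nu$, where $Z$ is smooth and independent of $\epsilon$. Both $Z$ and $\dot a=aH$ are bounded near the compact segment $a=a_s$, $-H_1\le H\le0$. So on $[0,\epsilon]$ the solution stays within $O(\epsilon)$ of $(a,Q)=(a_s,-\int_0^t\nu)$. As $\epsilon\to0$, its value at $t=\epsilon$ tends to $(a,H)=(a_s,-H_1)$.

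Define $V$ along this solution by the first equation in (27). The third equation then follows from the second, and it is equivalent to the Klein–Gordon equation because $\dot\phi>0$. It gives $8\pi\dot V=-\dot\nu(a_s/a)^6$. Hence $V$ is a smooth function of $\phi$, equal to $V_-$ for $\phi\le0$ and to a constant $V_+$ for $\phi\ge\phi(\epsilon)$. As $\epsilon\to0$, $8\pi V_+/3\to E_b$.

For $t\ge\epsilon$,

$$F(H^2+a^{-2})-F(a^{-2})=\frac{8\pi}{3}V_++\frac\epsilon3\left(\frac{a_s}a\right)^6-U(a). \tag{29}$$

For small $\epsilon$, the right side has a simple zero $a_m$ near $a_b$ and is positive for all $a>a_m$. The total density decreases with $a$, so $X\le a_m^{-2}$ and the equations remain regular. The Universe contracts to $a_m$ in finite time, bounces, and expands forever with $F(H^2)\to8\pi V_+/3>0$. Its curvature is bounded. Since $a$ is bounded below for all $t$, it is timelike and null geodesically complete.

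**Exit condition.** *A potential taking the stable ESU to de Sitter inflation exists if and only if (28) holds.*

In terms of the static solution, $Cl_0=2fy^2\sqrt{1-y^2}$. Together with (26), this shows that (28) always fails for $a_s\le2l_0$ and always holds for $a_s\ge3l_0$. In GR, $\Gamma=1/a$ is unbounded, and the same construction works for every $C$.

The exit needs no tuning of the homogeneous data. On the plateau, $\dot\phi\propto a^{-3}$ and $F(X)-C/a-\frac{4\pi}3\dot\phi^2$ is conserved. Its expansion about the ESU is

$$\text{const}+F'\left(H^2+\Omega_0^2x^2/a_s^2\right)+\dots$$

This nondegenerate minimum persists under small changes of $C$ and $a^3\dot\phi$. Homogeneous solutions that are close to the ESU at $\phi=0$ therefore oscillate about it throughout the infinite past. They also reach inflation, because they depend continuously on their data over the finite transition and the conditions used in (29) are open.

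## VIII. Conclusion

The linear stability of the ESU reduces to the three conditions (25). They follow from two facts: the homogeneous frequency is tied to the speed of gravitational waves, and the identity (20) controls all higher multipoles. A stable ESU must contain exactly one component with negative bulk modulus, and that component must be a solid.

In zero-point length cosmology the $\Lambda=0$ model of [12] is always unstable. Domain walls and a negative vacuum energy give a stable ESU in the region (26). A rolling scalar field can then change the EoS dynamically and start de Sitter inflation exactly when (28) holds. For $l_0=0$ this yields an emergent Universe in GR that obeys the null energy condition and whose static phase is stable in every linear mode.

The homogeneous results and the exit condition use only the Friedmann equations. Beyond GR, the inhomogeneous results depend on (A1)–(A3). They do not cover theories with extra gravitational fields or higher spatial derivatives, such as [22], and we have not constructed a nonlinear theory that yields both (1) and (9). We have not treated second-order constraints [5], nonlinear stability, quantum collapse [10] or the formation of the wall lattice. Our exit uses a narrow well in the potential, and the evolution of inhomogeneous modes through it remains to be computed.
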